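\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\un}{\mathbf{1}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\h}{\mathsf{h}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Nt}{\widetilde{\mathcal{N}}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Xx}{\mathcal{X}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Haff}{\mathcal{H}_{\mathrm{aff},\mathbf{q}}}
\newcommand{\DKbig}{\mathrm{DK}}
\newcommand{\DK}{\mathrm{DK}_{\mathrm{r}}}
\newcommand{\DKSpr}{\mathrm{DK}_{\mathrm{r}}^{\mathrm{Spr}}}
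\newcommand{\Dperf}{\mathrm{D}_{\mathrm{perf}}}
\DeclareMathOperator{\Maps}{Maps}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Springer $K$-motives via Euler classes]{Springer $K$-motives and the Affine Hecke Algebra via Euler Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Eberhardt's equivalence between reduced Springer $K$-motives on the equivariant nilpotent cone and perfect complexes over the generic affine Hecke algebra. The endomorphisms of the Springer $K$-motive act on the representation ring of a maximal torus. We show that the leading coefficients of these operators are quotients of Euler classes, and that this determines the endomorphism ring.

The proof uses neither convolution nor the Kazhdan--Lusztig isomorphism. It works with integral coefficients and for every connected reductive group.
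\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\subsection{Motivation}
Let $G$ be a connected reductive group over an algebraically closed field $k$ of characteristic zero, and let $\mu\colon\Nt\to\Nn$ be its Springer resolution. When the derived subgroup of $G$ is simply connected, Kazhdan--Lusztig and Ginzburg identified the generic affine Hecke algebra $\Haff$ with the convolution algebra of equivariant coherent sheaves on the Steinberg variety $\Nt\times_\Nn\Nt$, see \cite{KL,CG}.

Eberhardt \cite{Ebe} found a categorical counterpart, in which the Springer sheaf is replaced by a reduced $K$-motive. It leads to a geometric model for the principal block of a split $p$-adic group. His proof passes through the convolution algebra. The purpose of this paper is to show that the endomorphisms of the $K$-motive can be computed directly, and that the direct computation is short.

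\subsection{Affine Hecke algebra via $K$-motives}
Write $G'=G\times\Gm$, let $\Ss=\mu_!\un$ be the Springer $K$-motive in the category $\DK(\Nn/G')$ of reduced $K$-motives, and let $\DKSpr(\Nn/G')$ be the thick subcategory it generates.

\begin{theorem*}[Theorem~\ref{thm:main}]
There is an equivalence of stable $\infty$-categories
\[\DKSpr(\Nn/(G\times\Gm))\simeq\Dperf(\Haff).\]
\end{theorem*}

This is the main result of \cite{Ebe}, namely Theorem 5.2 there. We do not need its assumption on the derived subgroup.

\subsection{Leading coefficients}
Let $B\supset T$ be a Borel subgroup and a maximal torus, with Weyl group $W$, and put $\n=(\mathfrak g/\mathfrak b)^*$. The ring $\End(\Ss)$ acts by composition on
\[\Hom(\un,\Ss)=\Z[\q^{\pm1}][X(T)]=:A.\]
By adjunction, $\End(\Ss)$ is the Borel--Moore homology of $Y=\mu^{-1}(\n)$. The Bruhat decomposition divides $Y$ into affine cells $Y_w$, and these give an $A$-basis $(\xi_w)_{w\in W}$.

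Each cell has a single torus-fixed point. Its class acts on $A$ by $e(\n)\,w$, where $e$ denotes the Euler class. Modulo smaller cells, the same class equals $e(Y_w)\,\xi_w$. So, up to terms of smaller length, $\xi_w$ acts by
\[\frac{e(\n)}{e(Y_w)}\,w=\Bigl(\prod_{\alpha>0,\ w^{-1}\alpha<0}\frac{1-\q e^{-\alpha}}{1-e^{-\alpha}}\Bigr)\,w.\]
This is also the leading term of the standard basis element $T_w\in\Haff$ in the polynomial representation.

No further computation is needed. For a simple reflection $s$, the difference $T_s-\xi_s$ is multiplication by a rational function. It preserves $A$, so the function lies in $A$. Hence $\Haff\subset\End(\Ss)$, and equality holds because the two bases are unitriangular with respect to each other.

\subsection{Relation to earlier work}
The proof in \cite{Ebe} identifies $\Maps(\Ss,\Ss)$ with the reduced $G$-theory of the Steinberg stack, shows that this spectrum is discrete by a cell decomposition, and applies the weight complex functor. To find the ring structure it imports two substantial theorems. The first says that composition of morphisms agrees with convolution. It is obtained by carrying over to equivariant $K$-motives a proof that Jin \cite{Jin} gave for motives. The second is the Kazhdan--Lusztig isomorphism.

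We keep the cell decomposition and dispense with both theorems. We also do not need the representability of $G$-theory, or any comparison between motivic and coherent pushforwards. The only $K$-theory that we compute is that of the classifying stack of a diagonalizable group. Our use of Morita theory in place of the weight complex functor is only a convenience. We do not treat the other Springer data considered in \cite{Ebe}.

The method has classical sources. The polynomial representation was related to equivariant $K$-theory by Lusztig \cite{Lus85}. Comparing two algebras inside it, with the help of the Bruhat filtration, is the strategy of \cite[Chapter 7]{CG}. Triangular expansions in the twisted group algebra of $W$ are used by Kostant--Kumar \cite{KK} and Ginzburg--Kapranov--Vasserot \cite{GKV}. For related descriptions of convolution algebras of Steinberg-type varieties, see Varagnolo--Vasserot \cite{VV}, Zhao--Zhong \cite{ZZ}, Antor \cite{Ant} and Crisan \cite{Cri}. Our contribution is to apply this method to $\End(\Ss)$ itself, in a form that needs Euler classes only up to units. In that form they can be read off from a localization sequence.

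\section{Categories of $K$-motives on stacks}\label{sec:formalism}
We state the formal properties of $K$-motives on which the proof rests.

\subsection{Reduced $K$-motives}
All our stacks have the form $X/G'$ for a $G'$-quasi-projective scheme $X$ of finite type over $k$. Quotients by closed subgroups $H\subset G'$ are included through $X/H=(G'\times^HX)/G'$. We write $\Bc H$ for the classifying stack of $H$.

For such a stack $\Xx$, let $\DKbig(\Xx)$ be the category of $\mathrm{KGL}$-modules in Hoyois' category $\mathrm{SH}(\Xx)$. It is linear over the ring spectrum $K(k)$. Extending scalars along $K(k)\to K_0(k)=\Z$ gives the category $\DK(\Xx)$ of \emph{reduced $K$-motives}. We write $\Maps$ for its mapping spectra and $\Hom=\pi_0\Maps$. A spectrum is \emph{discrete} if its homotopy is concentrated in degree zero, and we then identify it with its $\pi_0$.

\subsection{Six functors}
The following hold for quasi-projective morphisms $f$.
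\begin{enumerate}
\item[(K1)] There are adjunctions $f^*\dashv f_*$ and $f_!\dashv f^!$, compatible with composition and satisfying base change and the projection formula. We have $f_!=f_*$ if $f$ is proper, and $f^!=f^*$ if $f$ is an open immersion. A closed immersion $i$ with open complement $j$ gives a fiber sequence $j_!j^*\to\id\to i_*i^*$.
\item[(K2)] If $f$ is a torsor under a vector bundle, then $f^*$ is fully faithful.
\item[(K3)] If $f$ is smooth, then $f^!\un\cong\un$.
\item[(K4)] For smooth $\Xx$ there is an equivalence of ring spectra
\[\Maps_{\DK(\Xx)}(\un,\un)\simeq K(\Xx)\otimes_{K(k)}\Z,\]
compatible with pullback.
\end{enumerate}
Before reduction, these come from \cite[Theorem 1.1]{Hoy17} and \cite[Theorems 1.3 and 1.7]{Hoy20}, with (K3) a consequence of Bott periodicity. For the passage to $\DK$, which follows \cite{ES}, see \cite[Section 3]{EE24} or the summary in \cite[Section 2.1]{EE25}.

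We apply (K4) only to $\Xx=\Bc D$ with $D$ diagonalizable. The category of representations of $D$ is a direct sum of copies of the category of vector spaces, one for each character. So $K(\Bc D)$ is the free $K(k)$-module on the character group $X(D)$, and
\begin{equation}\label{eq:BD}
\Maps_{\DK(\Bc D)}(\un,\un)=\Z[X(D)].
\end{equation}
This identifies rings, and pullback corresponds to restriction of characters.

\section{Cells and Euler classes}\label{sec:cells}
We define a Borel--Moore homology for schemes with a torus action and compute it for a representation.

\subsection{Borel--Moore homology}
Let $T'\subset G'$ be a torus, put $A=\Z[X(T')]$, and fix a representation $\n$ of $T'$. By (K2) and \eqref{eq:BD}, the unit of $\DK(\n/T')$ has endomorphism ring $A$. For a $T'$-quasi-projective scheme $Y$ with an equivariant morphism $p\colon Y\to\n$, set
\[\h(Y)=\Maps_{\DK(\n/T')}(p_!\un,\un).\]
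Here and below, a map of quotient stacks carries the name of the map that induces it. The ring $A$ acts on the homotopy groups of $\h(Y)$ by postcomposition.

For a closed invariant subscheme $Y'\subset Y$, (K1) gives a fiber sequence
\begin{equation}\label{eq:loc}
\h(Y')\to\h(Y)\to\h(Y- Y').
\end{equation}
We call its maps \emph{pushforward} and \emph{restriction}. They are $A$-linear, and pushforward commutes with restriction to open subsets by base change.

Suppose that $Y$ is smooth, and let $a\colon\n/T'\to\Bc T'$ be the projection. Applying (K3) to $a$ and to $ap$ gives $p^!\un\cong p^!a^!\un\cong\un$. A choice of such an isomorphism yields
\begin{equation}\label{eq:smooth}
\h(Y)\simeq\Maps(\un,p^!\un)\simeq\Maps_{\DK(Y/T')}(\un,\un).
\end{equation}
Under \eqref{eq:smooth}, restriction to an open subset becomes pullback. By the projection formula, $A$ acts on the right-hand side through pullback from $\Bc T'$.

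\subsection{Euler classes}
The \emph{Euler class} of a representation $V$ of $T'$ with weights $\chi_1,\dots,\chi_d$ is
\[e(V)=\prod_i(1-\chi_i^{-1})\in A.\]

\begin{lemma}\label{lem:euler}
Let $V$ be a representation with $V^{T'}=0$, equipped with an equivariant morphism $V\to\n$ that need not be linear. Then $\h(V)$ is discrete and free of rank one over $A$. The pushforward $\h(\{0\})\to\h(V)$ sends a generator to $e(V)$ times a generator.
\end{lemma}
\begin{proof}
The first claim follows from \eqref{eq:smooth}, (K2) and \eqref{eq:BD}. For the second, we show by induction on $\dim V$ that the pushforward has image $e(V)\h(V)$. This suffices because $A$ is a domain.

The case $V=0$ is clear. Otherwise write $V=V'\oplus k_\chi$ and let $D=\ker\chi$. Since $\chi$ is nontrivial, $(k_\chi-\{0\})/T'=\Bc D$, and $(V-V')/T'$ is a vector bundle over $\Bc D$. By \eqref{eq:smooth}, (K2) and \eqref{eq:BD}, the restriction $\h(V)\to\h(V-V')$ is therefore the quotient map
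\[A\to\Z[X(D)]=A/(1-\chi^{-1}).\]
By \eqref{eq:loc}, the image of $\h(V')$ in $\h(V)$ is $(1-\chi^{-1})\h(V)$. Now apply the induction hypothesis to $V'$.
\end{proof}

\section{$K$-motivic Springer theory}\label{sec:springer}
We construct a basis for the endomorphisms of the Springer $K$-motive and find the leading terms of its action.

\subsection{The Springer resolution}
Let $B=TU$ be a Borel subgroup of $G$, with maximal torus $T$ and unipotent radical $U$. Let $\Phi^+=-\Phi^-$ be the set of roots of $B$, and let $W$ be the Weyl group, with length function $\ell$. Put $T'=T\times\Gm$ and $B'=B\times\Gm$. Writing $\q$ for the tautological character of $\Gm$, we have
\[A=\Z[X(T')]=\bigoplus_{\lambda\in X(T)}\Z[\q^{\pm1}]\,e^\lambda,\]
and $W$ acts on $A$ fixing $\q$.

Let $t\in\Gm$ act on $\mathfrak g^*$ by $t^{-1}$. The weights of $\n=(\mathfrak g/\mathfrak b)^*\subset\mathfrak g^*$ are then $\q^{-1}e^\alpha$ for $\alpha\in\Phi^+$. The Springer resolution is the projective morphism
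\[\mu\colon\Nt=\{(gB,x)\mid x\in g\n\}\to\Nn\subset\mathfrak g^*,\qquad(gB,x)\mapsto x.\]
Set $\Ss=\mu_!\un=\mu_*\un\in\DK(\Nn/G')$, and let $\DKSpr(\Nn/G')$ be the smallest stable subcategory that contains $\Ss$ and is closed under retracts.

\subsection{Endomorphisms and their action}
Consider the maps
\[\pi\colon\n/T'\to\n/B'=\Nt/G',\qquad m=\mu\pi\colon\n/T'\to\Nn/G'.\]
Filter $U$ by subgroups $U_i$, normal in $B$, with successive quotients $\mathbb G_a$. Then $\pi$ is the composite of the maps $\n/T'U_{i+1}\to\n/T'U_i$, each of which is a torsor under a line bundle. So $\pi^*$ is fully faithful by (K2). This gives equivalences, natural in $M\in\DK(\Nn/G')$,
\begin{equation}\label{eq:adj}
\Maps(M,\Ss)\simeq\Maps(\mu^*M,\un)\simeq\Maps(m^*M,\un).
\end{equation}
We denote the composite by $\phi\mapsto\phi^\flat$, and apply it to two objects.

Taking $M=\un$ identifies $\Hom(\un,\Ss)=\End(\un_{\Nt/G'})=A$. Write $\hat f\colon\un\to\Ss$ for the morphism corresponding to $f\in A$. Composition defines a ring homomorphism
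\[\rho\colon\End(\Ss)\to\End_\Z(A),\qquad\rho(\phi)(f)=(\phi\circ\hat f)^\flat=\phi^\flat\circ m^*\hat f.\]

For $M=\Ss$, let $Y=\mu^{-1}(\n)=\{(gB,x)\mid x\in\n\cap g\n\}$. There is a Cartesian square
\[\begin{tikzcd}
Y/T'\arrow[r,"r"]\arrow[d,"p"']&\Nt/G'\arrow[d,"\mu"]\\
\n/T'\arrow[r,"m"]&\Nn/G'.
\end{tikzcd}\]
Base change gives $m^*\Ss\cong p_*\un=p_!\un$, and under this isomorphism $m^*\hat f\colon\un\to p_*\un$ is adjoint to $r^*f$. So \eqref{eq:adj} becomes
\begin{equation}\label{eq:end}
\Maps(\Ss,\Ss)\simeq\h(Y).
\end{equation}
We use \eqref{eq:end} to identify the two sides, which makes $\End(\Ss)$ an $A$-module. The formula for $\rho$ shows that $\rho(a\phi)(f)=a\cdot\rho(\phi)(f)$ for $a\in A$. That is, $\rho$ is $A$-linear.

\subsection{Cells and fixed points}
For $w\in W$, let $Y_w\subset Y$ be the preimage of the Bruhat cell $BwB/B$, and let $y_w=(wB,0)\in Y_w$. Put
\[c_w=\prod_{\alpha\in\Phi^+\cap w\Phi^-}\frac{1-\q e^{-\alpha}}{1-e^{-\alpha}},\]
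a nonzero element of the fraction field $Q$ of $A$.

\begin{lemma}\label{lem:cells}
The $T'$-scheme $Y_w$ is isomorphic to a representation with origin $y_w$ and no trivial weight. Moreover, $e(\n)/e(Y_w)=c_w$.
\end{lemma}
\begin{proof}
Let $U_w$ be the product of the root subgroups for $\alpha\in\Phi^+\cap w\Phi^-$. As a $T'$-variety it is a representation with these roots as weights. Since $u\mapsto uwB$ identifies $U_w$ with $BwB/B$, and $\n$ is $U$-stable, the map
\[U_w\times(\n\cap w\n)\to Y_w,\qquad(u,x)\mapsto(uwB,ux)\]
is a $T'$-equivariant isomorphism. The weights of $\n\cap w\n$ are $\q^{-1}e^\alpha$ for $\alpha\in\Phi^+\cap w\Phi^+$. Their factors cancel in $e(\n)/e(Y_w)$, leaving $c_w$.
\end{proof}

\begin{lemma}\label{lem:fixed}
There is a generator of $\h(\{y_w\})$ whose pushforward $\delta_w\in\End(\Ss)$ satisfies $\rho(\delta_w)=e(\n)\,w$.
\end{lemma}
\begin{proof}
Let $z\colon\Bc T'\to\n/T'$ be the origin and $\eta\colon\un\to z_*\un$ the unit of adjunction. The pushforward $\h(\{0\})\to\h(\n)=A$ is precomposition with $\eta$. By Lemma~\ref{lem:euler}, there is a generator $\tau\colon z_*\un\to\un$ of $\h(\{0\})$ with $\tau\eta=e(\n)$. As $p(y_w)=0$, we have $\h(\{y_w\})=\h(\{0\})$. The pushforward of $\tau$ from $y_w$ to $Y$ is
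\[\delta_w^\flat=\tau\circ\res_w,\]
where $\res_w\colon p_*\un\to z_*\un$ is induced by pullback to $y_w$.

For $f\in A$, the morphism $\res_w\circ\,m^*\hat f\colon\un\to z_*\un$ is adjoint to the pullback of $f$ along
\[\iota_w\colon\Bc T'=\{y_w\}/T'\to\Nt/G'.\]
We have $\iota_1=\pi z$, so $\iota_1^*f=f$. If $\dot w\in N_G(T)$ represents $w$, then $y_w=\dot wy_1$. Hence $\iota_w$ is isomorphic to $\iota_1$ precomposed with the automorphism $t\mapsto\dot w^{-1}t\dot w$ of $T'$, and $\iota_w^*f=w(f)$. Therefore $\res_w\circ\,m^*\hat f=\eta\circ w(f)$, and
\[\rho(\delta_w)(f)=\tau\circ\eta\circ w(f)=e(\n)\,w(f).\qedhere\]
\end{proof}

\subsection{Formality and leading terms}
We regard $\End_\Z(A)$ as a subgroup of the $Q$-vector space $\Hom_\Z(A,Q)$. In this space the elements of $W$ are linearly independent, by Dedekind's lemma on distinct characters. We say that an operator has \emph{leading term} $c\,w$ if it lies in
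\[c\,w+\sum_{\ell(v)<\ell(w)}Q\,v.\]

\begin{proposition}\label{prop:basis}
The spectrum $\Maps(\Ss,\Ss)$ is discrete. The $A$-module $\End(\Ss)$ has a basis $(\xi_w)_{w\in W}$ such that $\rho(\xi_w)$ has leading term $c_ww$.
\end{proposition}
\begin{proof}
Let $Y^n\subset Y$ be the preimage of the closed union of the Bruhat cells of dimension at most $n$, with $Y^{-1}=\emptyset$. By \eqref{eq:loc} there are fiber sequences
\[\h(Y^{n-1})\to\h(Y^n)\to\bigoplus_{\ell(w)=n}\h(Y_w).\]
Each $\h(Y_w)$ is discrete and free of rank one by Lemmas~\ref{lem:euler} and~\ref{lem:cells}. By induction all $\h(Y^n)$ are discrete and the sequences are short exact. In particular, \eqref{eq:end} is discrete, and the $\h(Y^n)$ form a filtration of $\End(\Ss)$.

Let $\ell(w)=n$. The class $\delta_w$ lies in $\h(Y^n)$ and restricts to zero on the cells $Y_v$ with $\ell(v)=n$ and $v\neq w$. By Lemma~\ref{lem:euler}, it restricts on $Y_w$ to $e(Y_w)g_w$ for a generator $g_w$ of $\h(Y_w)$. Choose a lift $\xi_w\in\h(Y^n)$ of $g_w\in\bigoplus_{\ell(v)=n}\h(Y_v)$. Then the $\xi_v$ with $\ell(v)\leq n$ form a basis of $\h(Y^n)$, and
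\[\delta_w\in e(Y_w)\,\xi_w+\sum_{\ell(v)<\ell(w)}A\,\xi_v.\]
Apply $\rho$ and divide by $e(Y_w)$. By Lemma~\ref{lem:fixed} and induction on $\ell(w)$, the operator $\rho(\xi_w)$ has leading term $\bigl(e(\n)/e(Y_w)\bigr)w=c_ww$.
\end{proof}

\section{Affine Hecke algebra}\label{sec:hecke}
We show that these leading terms force $\End(\Ss)$ to be the affine Hecke algebra, and deduce the theorem.

\subsection{The polynomial representation}
We use the Bernstein presentation of $\Haff$, see \cite[Section 7.1]{CG} and \cite[Section 3]{Lus89}. The finite Hecke algebra $\Hh_W$ has a $\Z[\q^{\pm1}]$-basis $(T_w)_{w\in W}$, with $T_vT_w=T_{vw}$ if $\ell(vw)=\ell(v)+\ell(w)$ and $(T_s+1)(T_s-\q)=0$ for simple reflections $s$. The algebra $\Haff=A\otimes_{\Z[\q^{\pm1}]}\Hh_W$ contains both factors as subalgebras. They are related by
\begin{equation}\label{eq:bernstein}
T_sf-s(f)T_s=(\q-1)\frac{f-s(f)}{1-e^{-\alpha}}\qquad(f\in A),
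\end{equation}
where $\alpha$ is the simple root of $s$.

Inducing the character $T_s\mapsto\q$ of $\Hh_W$ gives the \emph{polynomial representation} $\sigma\colon\Haff\to\End_\Z(A)$. The subalgebra $A$ acts by multiplication, and \eqref{eq:bernstein} gives
\begin{equation}\label{eq:DL}
\sigma(T_s)=\q\,s+\frac{\q-1}{1-e^{-\alpha}}(1-s)=c_s\,s+\frac{\q-1}{1-e^{-\alpha}}.
\end{equation}

\begin{lemma}\label{lem:hecke}
The operator $\sigma(T_w)$ has leading term $c_ww$.
\end{lemma}
\begin{proof}
This is clear for $w=1$. If $\ell(sw)>\ell(w)$, then
\[\Phi^+\cap sw\Phi^-=\{\alpha\}\sqcup s(\Phi^+\cap w\Phi^-),\]
so $c_{sw}=c_s\,s(c_w)$. The claim follows by induction from \eqref{eq:DL} and $T_{sw}=T_sT_w$.
\end{proof}

\subsection{The equivalence}

\begin{theorem}\label{thm:iso}
The homomorphisms $\rho$ and $\sigma$ are injective and have the same image. Hence $\End(\Ss)\cong\Haff$.
\end{theorem}
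\begin{proof}
By Proposition~\ref{prop:basis} and Lemma~\ref{lem:hecke}, the $A$-linear maps $\rho$ and $\sigma$ send the bases $(\xi_w)$ and $(T_w)$ to operators with leading terms $c_ww$. Since $c_w\neq0$, each family of operators is linearly independent over $Q$. So both maps are injective, and we regard $E=\End(\Ss)$ and $\Haff$ as subrings of $\End_\Z(A)$.

We have $\xi_1=\id$, so $A\subset E$. For a simple reflection $s$, the operators $T_s$ and $\xi_s$ have the same leading term. Their difference is therefore multiplication by some $b\in Q$. But
\[b=T_s(1)-\xi_s(1)\in A,\]
so $T_s=\xi_s+b\in E$. As $A$ and the $T_s$ generate $\Haff$, we get $\Haff\subset E$.

Now $T_w-\xi_w$ lies in $E$, so it is an $A$-linear combination of the $\xi_v$. It also lies in
\[\sum_{\ell(v)<\ell(w)}Q\,v=\sum_{\ell(v)<\ell(w)}Q\,\xi_v.\]
By linear independence over $Q$, it lies in $\sum_{\ell(v)<\ell(w)}A\,\xi_v$. Induction on $\ell(w)$ gives $\xi_w\in\Haff$ for all $w$, so $E=\Haff$.
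\end{proof}

The last step is Morita theory \cite{SS}, in the following form. Suppose that an idempotent complete stable $\infty$-category is generated, as a thick subcategory, by an object $S$. Then $\Maps(S,-)$ identifies it with the category of perfect right modules over the ring spectrum $\Maps(S,S)$. If this ring spectrum is discrete, these are the perfect complexes of right $\End(S)$-modules. See \cite[Theorem 7.1.2.1]{HA}, applied to the ind-completion, and \cite[Section 7.1.1]{HA}.

\begin{theorem}\label{thm:main}
The functor $\Maps(\Ss,-)$ is an equivalence of stable $\infty$-categories
\[\DKSpr(\Nn/(G\times\Gm))\xrightarrow{\ \sim\ }\Dperf(\Haff).\]
\end{theorem}
\begin{proof}
The ring spectrum $\Maps(\Ss,\Ss)$ is discrete by Proposition~\ref{prop:basis}, and it is $\Haff$ by Theorem~\ref{thm:iso}. Morita theory gives the equivalence for right modules. The relations of $\Haff$ are preserved by reversing products: for \eqref{eq:bernstein}, replace $f$ by $s(f)$. So there is an anti-involution fixing $A$ and each $T_s$, and the statement holds for left modules as well.
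\end{proof}

\begin{remark}
The representation ring $R(G')$ acts on $\Ss$ by pullback from $\Bc G'$. The induced action on $\Hom(\un,\Ss)=A$ is multiplication through $R(G')\subset A$. So Theorem~\ref{thm:iso} is an isomorphism of $R(G')$-algebras, and in particular of $\Z[\q^{\pm1}]$-algebras. It can therefore be specialized at $\q=q$, as in the application to $p$-adic groups in \cite[Sections 4.4 and 5.2]{Ebe}.
\end{remark}

\begin{thebibliography}{Hoy20}

\bibitem[Ant]{Ant} J.~Antor, \emph{Geometric realizations of affine Hecke algebras with unequal parameters}, arXiv:2505.02942.

\bibitem[CG]{CG} N.~Chriss and V.~Ginzburg, \emph{Representation theory and complex geometry}, Birkh\"auser, 1997.

\bibitem[Cri]{Cri} D.~Crisan, \emph{Convolution algebras associated to representations}, arXiv:2606.19783.

\bibitem[Ebe]{Ebe} J.~N.~Eberhardt, \emph{K-motives, Springer theory and the local Langlands correspondence}, arXiv:2401.13052.

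\bibitem[EE24]{EE24} J.~N.~Eberhardt and A.~Eteve, \emph{Universal Koszul duality for Kac--Moody groups}, arXiv:2408.14716.

\bibitem[EE25]{EE25} J.~N.~Eberhardt and A.~Eteve, \emph{The parabolic K-motivic Hecke category}, arXiv:2511.19618.

\bibitem[ES]{ES} J.~N.~Eberhardt and J.~Scholbach, \emph{Integral motivic sheaves and geometric representation theory}, Adv. Math. \textbf{412} (2023), 108811.

\bibitem[GKV]{GKV} V.~Ginzburg, M.~Kapranov and E.~Vasserot, \emph{Residue construction of Hecke algebras}, Adv. Math. \textbf{128} (1997), 1--19.

\bibitem[Hoy17]{Hoy17} M.~Hoyois, \emph{The six operations in equivariant motivic homotopy theory}, Adv. Math. \textbf{305} (2017), 197--279.

\bibitem[Hoy20]{Hoy20} M.~Hoyois, \emph{Cdh descent in equivariant homotopy $K$-theory}, Doc. Math. \textbf{25} (2020), 457--482.

\bibitem[Jin]{Jin} F.~Jin, \emph{Borel--Moore motivic homology and weight structure on mixed motives}, Math. Z. \textbf{283} (2016), 1149--1183.

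\bibitem[KL]{KL} D.~Kazhdan and G.~Lusztig, \emph{Proof of the Deligne--Langlands conjecture for Hecke algebras}, Invent. Math. \textbf{87} (1987), 153--215.

\bibitem[KK]{KK} B.~Kostant and S.~Kumar, \emph{$T$-equivariant $K$-theory of generalized flag varieties}, J. Differential Geom. \textbf{32} (1990), 549--603.

\bibitem[Lur]{HA} J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem[Lus85]{Lus85} G.~Lusztig, \emph{Equivariant $K$-theory and representations of Hecke algebras}, Proc. Amer. Math. Soc. \textbf{94} (1985), 337--342.

\bibitem[Lus89]{Lus89} G.~Lusztig, \emph{Affine Hecke algebras and their graded version}, J. Amer. Math. Soc. \textbf{2} (1989), 599--635.

\bibitem[SS]{SS} S.~Schwede and B.~Shipley, \emph{Stable model categories are categories of modules}, Topology \textbf{42} (2003), 103--153.

\bibitem[VV]{VV} M.~Varagnolo and E.~Vasserot, \emph{Canonical bases and KLR-algebras}, J. Reine Angew. Math. \textbf{659} (2011), 67--100.

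\bibitem[ZZ]{ZZ} G.~Zhao and C.~Zhong, \emph{Geometric representations of the formal affine Hecke algebra}, arXiv:1406.1283.

\end{thebibliography}

\end{document}
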